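# The universal character of a T(n)-local spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the universal higher semiadditive character of every $T(n)$-local spectrum, in every coheight. It is a localized colimit of proper Tate constructions. It was previously computed only for $K(n)$-local spectra. We also extend the accompanying fixed point theorem from height zero to all intermediate heights for $K(n)$-local spectra, and prove it for all $T(n)$-local spectra in coheight one.

## 1. Introduction

Fix a prime $p$ and integers $0\le t<n$. Put
$$c=n-t,\qquad \Lambda=\mathbb Z_p^c,\qquad \Lambda_r=\Lambda/p^r,\qquad L=L_{T(t)},\qquad R=\mathbb S_{T(n)}.$$
Let $\mathcal F$ be the $\infty$-category of $\pi$-finite spaces, and set $\mathcal LA=\operatorname{Map}(B\Lambda,A)$.

A $T(n)$-local spectrum $X$ has transfers along all maps in $\mathcal F$ [CSY], so $A\mapsto X^A$ is a functor on $\operatorname{Span}(\mathcal F)$. Following [HS], a *$c$-fold character* of $X$ with values in an $\infty$-commutative monoid $Y$ is a natural transformation
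$$X^{(-)}\longrightarrow Y^{\mathcal L(-)}$$
of functors $\operatorname{Span}(\mathcal F)\to\mathrm{Sp}$. There is a universal one, whose target we denote by $\mathcal L_!X$.

### Previous results

For Morava $E$-theory $E_n$, the character map and character isomorphism are due to Hopkins–Kuhn–Ravenel [HKR], Stapleton [St] and Lurie [Lu]. Ben-Moshe [BM] proved their coherent compatibility with transfers. The strongest results I know beyond $E_n$ are those of [HS]:

* If $X$ is $T(n)$-local, then $\mathcal L_!X$ is $T(t)$-local [HS, Theorem A].
* If $X$ is a $K(n)$-local ring with all height $n$ roots of unity, there is an explicit formula for $\mathcal L_!X$ [HS, Theorem D]. It extends to modules over such rings. Other $K(n)$-local spectra are treated by adjoining the roots of unity and taking fixed points.
* If $X$ is $K(n)$-local and $t=0$, then $L_{\mathbb Q}(X^A)\simeq((\mathcal L_!X)^{\mathcal LA})^{h\mathrm{GL}_n(\mathbb Z_p)}$ [HS, Theorem E].

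The last two results are proved by descent from $E_n$-modules. That method is unavailable $T(n)$-locally: for $n\ge2$ there are nonzero $T(n)$-local spectra that are $K(n)$-acyclic [BHLS].

### New results

Write $X^{\tau G}$ for the proper Tate construction of the trivial action, that is, the geometric $G$-fixed points of the associated Borel spectrum. Define
$$\Phi_rX=L(X^{\tau\Lambda_r}),\qquad \Phi X=\operatorname{colim}_r\Phi_rX,$$
where the colimit is taken in $\mathrm{Sp}_{T(t)}$ along inflation.

**Theorem A.** *Let $X$ be any $T(n)$-local spectrum. There is a natural character $X^{(-)}\to(\Phi X)^{\mathcal L(-)}$ whose value at $\gamma\colon B\Lambda_r\to A$ is*
$$X^A\xrightarrow{\gamma^*}X^{B\Lambda_r}\longrightarrow\Phi X.$$

1. *It induces equivalences $\Phi(X^A)\simeq(\Phi X)^{\mathcal LA}$ for all $A\in\mathcal F$.*
2. *For every $T(t)$-local $Y$, it identifies $\operatorname{Map}(\Phi X,Y)$ with the space of $c$-fold characters of $X$ with values in $Y$.*

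*Consequently,*
$$\mathcal L_!X\simeq L_{T(n-c)}\operatorname{colim}_r X^{\tau(\mathbb Z/p^r)^c}.$$

No roots of unity or ring structure are required. The last assertion follows from (2) and [HS, Theorem A], which is the only result of [HS] that we use.

To recover $LX$ when $t>0$, one needs all automorphisms of $B\Lambda_r$, including translations. Let
$$\mathcal G_r=\operatorname{Aut}(B\Lambda_r)\simeq \mathrm{GL}_c(\mathbb Z/p^r)\ltimes B\Lambda_r.$$
This $\pi$-finite group acts on $\Phi_rX$.

**Theorem B.** *Let $r\ge1$.*

1. *There is an idempotent $\kappa_r\in\pi_0LR$ such that, for every $T(n)$-local $X$, the natural map $LX\to(\Phi_rX)^{h\mathcal G_r}$ is the projection onto $\kappa_rLX$.*
2. *This map is an equivalence for every $K(n)$-local $X$ and every $0\le t<n$.*
3. *If $t=n-1$, it is an equivalence for every $T(n)$-local $X$.*

Define continuous fixed points for the pro-group $\mathcal G=(\mathcal G_r)$ by $(\Phi X)^{h\mathcal G}=\operatorname{colim}_r(\Phi_rX)^{h\mathcal G_r}$. In cases (2) and (3), applying the theorems to $X^A$ gives
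$$L(X^A)\simeq\bigl((\mathcal L_!X)^{\mathcal LA}\bigr)^{h\mathcal G}.$$
When $t=0$ the translations are rationally invisible, and one obtains the formula of [HS, Theorem E]. The simplest instance of (3) is
$$L_{T(n-1)}X\simeq\bigl(L_{T(n-1)}(X^{tC_p})\bigr)^{h(\mathbb F_p^\times\ltimes BC_p)}.$$
I do not know whether $\kappa_r=1$ when $c\ge2$. Theorem A does not depend on this.

### Method

We show inductively that the character map is the projection onto a direct factor. We then kill the complementary factor by a Schur functor. This works telescopically because $K(n)$ does detect *dualizable* $T(n)$-local spectra.

The Schur functors come from Jeff Smith's idempotents [Ra, Appendix C]. Their use to turn vanishing statements into rank bounds follows Kuhn–Lloyd [KL]. As in [BM], coherence comes from the universal property of spans in [CLL].

## 2. Quoted results

Categories are $\infty$-categories. Put $\mathcal C=\mathrm{Sp}_{T(n)}$ and $\mathcal D=\mathrm{Sp}_{T(t)}$, and set $E_0=K(0)=T(0)=H\mathbb Q$. If an idempotent $\epsilon$ acts on $M$, then $\epsilon M$ denotes the corresponding summand.

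**(Q1) Semiadditivity** [CSY; Ha; BMS, §4]. The categories $\mathcal C$ and $\mathcal D$ are $\infty$-semiadditive, as is every presentable category linear over one of them. Colimit-preserving functors between such categories preserve limits indexed by $\pi$-finite spaces. In the presentably symmetric monoidal case, such limits therefore commute with tensor products and preserve dualizability. The functor $A\mapsto R^A$ is symmetric monoidal, and $X\mapsto X^{(-)}$ is lax symmetric monoidal for Day convolution.

**(Q2) Nilpotence** [CSY, §5.1]. A $T(h)$-local ring that is $K(h)$-acyclic is zero. Applying this to endomorphism rings, a dualizable $T(h)$-local spectrum that is $K(h)$-acyclic is zero.

**(Q3) Universality of spans** [CLL, Theorem A, for representable maps of presheaves]. Let $\mathcal T$ be a small category with finite limits in which every map is truncated. Let $\mathcal E\colon\mathcal T^{op}\to\mathrm{Cat}$ be semiadditive: every $f^*$ has a left adjoint satisfying base change, and the Hopkins–Lurie norm exhibits it as a right adjoint $f_*$. Consider the category of families of functors
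$$\operatorname{Span}(\mathcal T_{/B})\to\mathcal E(B),$$
natural in $B$ and commuting with all $f_*$. Evaluation at the point is an equivalence from this category to $\mathcal E(\mathrm{pt})$. On span categories, $f_*$ is postcomposition with $f$.

**(Q4) Loop spaces** [Lu, Proposition 3.4.7]. For $A\in\mathcal F$, the space $\mathcal LA$ is $\pi$-finite and equals $\operatorname{colim}_r\operatorname{Map}(B\Lambda_r,A)$.

**(Q5) Ranks.** Call $A\in\mathcal F$ *$h$-even of rank $d$* if $E_h^A$ is a free $E_h$-module on $d$ generators of degree zero. This holds if $K(h)^*A$ is even of dimension $d$ [HoS, §8].

For a finite abelian group $H$ and $m\ge1$, the space $K(H,m)$ is $h$-even of rank $|H_{(p)}|^{\binom hm}$ [RW; HL, §2]. If $G$ is a product of groups $H\wr\Sigma_j$ with $H$ finite abelian, then $BG$ is $h$-even of rank $|\operatorname{Hom}(\mathbb Z_p^h,G)/G|$ [HKR, Theorems B and E].

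**Lemma 2.1.** *Let $A$ be $B\Sigma_j$, or $K(H,m)$ with $H$ finite abelian and $m\ge1$. Then $A$ is $n$-even and $\mathcal LA$ is $t$-even, of the same rank.*

*Proof.* The components of $\mathcal LB\Sigma_j$ classify automorphism groups of finite $\Lambda$-sets. These groups are products of wreath products as in (Q5). Both ranks equal $|\operatorname{Hom}(\mathbb Z_p^n,\Sigma_j)/\Sigma_j|$.

In the second case,
$$\mathcal LA\simeq K(H,m)\times\prod_{i=1}^mK(H_{(p)},m-i)^{\binom ci},$$
and $\sum_i\binom ci\binom t{m-i}=\binom nm$. ∎

## 3. Functors on spans

For a small category $\mathcal T$ with finite limits, put
$$\mathcal P(\mathcal T)=\operatorname{Fun}(\operatorname{Span}(\mathcal T),\mathcal D),$$
with Day convolution. Each $Z$ is self-dual in the span category. Hence the object $h_Z\in\mathcal P(\mathcal T)$ that it corepresents is self-dual, and $M(Z\times-)\simeq h_Z^\vee\otimes M$.

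Let $\mathcal A$ be a commutative algebra in $\mathcal P(\mathcal T)$. Its values are commutative rings and its restriction maps are ring maps. The $\mathcal A$-module $\mathcal A(Z\times-)$ is dualizable, and
$$\mathcal A(Z\times-)\otimes_{\mathcal A}M\simeq M(Z\times-)\tag{1}$$
naturally in $Z$ and in the $\mathcal A$-module $M$.

In this section and the next, assume that every map in $\mathcal T$ is truncated and that every space of points
$$\Gamma Z=\operatorname{Map}_{\mathcal T}(\mathrm{pt},Z)$$
is $\pi$-finite. The functor $\Gamma$ preserves finite limits, so it induces a functor on spans. For $Y\in\mathcal D$, write $\Gamma^*Y=Y^{\Gamma(-)}$.

Call $M\in\mathcal P(\mathcal T)$ *Segal* if restriction to points, $M(Z)\to M(\mathrm{pt})^{\Gamma Z}$, is an equivalence for every $Z$. This condition does not mention transfers, but it determines them.

**Lemma 3.1.** *The functor $\Gamma^*$ is an equivalence from $\mathcal D$ to the full subcategory of Segal objects. Its inverse is evaluation at the point.*

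*Proof.* Put $\mathcal E(B)=\operatorname{Fun}(\Gamma B,\mathcal D)$. Since $\Gamma$ preserves pullbacks, $\mathcal E$ satisfies base change, and its norm for $f$ is the norm for $\Gamma f$ in $\mathcal D$. Thus $\mathcal E$ is semiadditive.

The functor $\mathcal E$ is the right Kan extension of $\mathcal D$ along $\{\mathrm{pt}\}\to\mathcal T^{op}$. Natural families $\operatorname{Span}(\mathcal T_{/B})\to\mathcal E(B)$ are therefore the same as objects $M\in\mathcal P(\mathcal T)$. The family attached to $M$ sends $W\to B$ to the local system $b\mapsto M(W_b)$, where $W_b$ is the fiber over $b\in\Gamma B$.

For $W\to B'\xrightarrow{f}B$, the comparison map with $f_*$, evaluated at $b$, is the restriction
$$M(W_b)\longrightarrow\lim_{b'\in\Gamma(B'_b)}M(W_{b'}).$$
It is an equivalence if $M$ is Segal. Conversely, the case $B=\mathrm{pt}$, $W=B'$ is the Segal condition. By (Q3), evaluation at the point is an equivalence on Segal objects. The functor $\Gamma^*$ is a section of it. ∎

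**Lemma 3.2.** *In a stable presentably symmetric monoidal category, let $\eta\colon\mathbf1\to C$ have dualizable target. If $C\otimes\eta$ is an equivalence, then $\eta$ is the projection onto $\epsilon\mathbf1$ for a unique idempotent $\epsilon\in\pi_0\operatorname{End}(\mathbf1)$.*

*Proof.* The fiber $I$ of $\eta$ satisfies $C\otimes I=0$. Since $C^\vee$ is a retract of $C^\vee\otimes C\otimes C^\vee$, also $C^\vee\otimes I=0$. The boundary map $C\to\Sigma I$ is therefore null, so $\eta$ has a section $s$. Take $\epsilon=s\eta$. Uniqueness holds because $\pi_0\operatorname{End}(\mathbf1)$ is commutative. ∎

Call $Z\in\mathcal T$ *good for $\mathcal A$* if restriction to points is an equivalence
$$\mathcal A(Z\times-)\xrightarrow{\ \sim\ }\mathcal A(-)^{\Gamma Z}.$$
By (1) and (Q1), the same then holds for every $\mathcal A$-module. In particular, if all objects are good, every $\mathcal A$-module is Segal.

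The *path objects* of $B$ are the pullbacks $\mathrm{pt}\times_B\mathrm{pt}$ of pairs of points of $B$.

**Lemma 3.3.** *Suppose that the path objects of $B$ are good. There is a unique idempotent $\epsilon_B\in\pi_0\mathcal A(B)$ such that, for every $\mathcal A$-module $M$ and every $W\to B$, the restriction*
$$M(W)\longrightarrow\lim_{b\in\Gamma B}M(W_b)\tag{2}$$
*is the projection onto $\epsilon_BM(W)$.*

*If all fibers $Z_b$ of $g\colon Z\to B$ are good, then $Z$ is good if and only if $g^*\epsilon_B=1$. In particular, $B$ is good if and only if $\epsilon_B=1$, and in that case every such $Z$ is good.*

*Proof.* The forgetful functor $\operatorname{Span}(\mathcal T_{/B})\to\operatorname{Span}(\mathcal T)$ is right adjoint to the symmetric monoidal functor $B\times-$, so it is lax symmetric monoidal. Thus $\mathcal A$ restricts to a commutative algebra $\mathcal A_B\in\mathcal P(\mathcal T_{/B})$.

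Consider the $\mathcal A_B$-modules
$$N_b(W)=\mathcal A(W_b),\qquad C=\lim_{b\in\Gamma B}N_b,$$
and the restriction map $\eta\colon\mathcal A_B\to C$. Apply (1) in $\mathcal T_{/B}$, together with (Q1). It shows that $C$ is dualizable and that, for any module $N$, the map $N\otimes\eta$ is the restriction $N(W)\to\lim_bN(W_b)$.

Take $N=N_{b'}$, and let $\Omega_{b',b}$ be the path object. The target of this restriction is
$$\lim_b\mathcal A(W_{b'}\times\Omega_{b',b})
\simeq\lim_b\mathcal A(W_{b'})^{\Gamma\Omega_{b',b}}
\simeq\mathcal A(W_{b'}).$$
The first equivalence uses goodness. The second holds because $\operatorname{colim}_b\Gamma\Omega_{b',b}$ is the contractible space of paths in $\Gamma B$ starting at $b'$.

So $N_{b'}\otimes\eta$ is an equivalence. Taking the limit over $b'$, so is $C\otimes\eta$. Lemma 3.2 gives $\epsilon_B$, and tensoring with the restriction of $M$ gives (2).

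If the fibers of $g$ are good, then (2) for $M=\mathcal A$ and $W=Z\times W'$ becomes $\mathcal A(Z\times W')\to\mathcal A(W')^{\Gamma Z}$. This proves the remaining assertions. ∎

## 4. A rank criterion for goodness

Let $P$ be a finitely generated projective right $\mathbb Z_{(p)}[\Sigma_k]$-module. Presenting $P$ by an idempotent matrix defines $P\otimes_{\Sigma_k}U$ for any $\Sigma_k$-object $U$ of an idempotent complete $\mathbb Z_{(p)}$-linear additive category. It is a retract of a finite sum of copies of $U$, and additive functors preserve it. We use this in the homotopy categories $h\mathcal C$ and $h\mathcal D$.

**Lemma 4.1.** *Let $V=\mathbb Z_{(p)}^d$ with $d\ge1$. There are $k\ge2$ and a module $P$ as above such that*
$$P\otimes_{\Sigma_k}V^{\otimes k}=0,$$
*while $P\otimes_{\Sigma_{k-1}}V^{\otimes(k-1)}$ is a nonzero free $\mathbb Z_{(p)}$-module.*

*Proof.* We first recall Smith's construction. Take the Young diagram with rows of lengths $(p-1)a$ for $1\le a\le d+1$. In the row of length $(p-1)a$, consider the box in column $(p-1)b-i$, where $1\le b\le a$ and $0\le i\le p-2$. Its hook length is $p(a-b)+i+1$, which is prime to $p$.

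The Young symmetrizer divided by the product of the hook lengths is therefore a nonzero idempotent over $\mathbb Z_{(p)}$. It kills the corresponding tensor power of $V$, because it antisymmetrizes over a column of length $d+1$.

Thus, for some $k$, there is a nonzero $P$ with $P\otimes_{\Sigma_k}V^{\otimes k}=0$. Choose $k\ge1$ minimal. Clearly $k\ge2$. The restriction of $P$ to $\Sigma_{k-1}$ is nonzero and projective, so $P\otimes_{\Sigma_{k-1}}V^{\otimes(k-1)}\ne0$ by minimality. This module is a summand of a finite free $\mathbb Z_{(p)}$-module, hence free. ∎

**Proposition 4.2.** *Let $Z\in\mathcal T$ have good path objects, and let $A\in\mathcal F$. Suppose that:*

* *$A$ is $n$-even and $\Gamma Z$ is $t$-even, of the same rank $d\ge1$;*
* *there is an additive functor $\Theta\colon h\mathcal C\to h\mathcal D$ with $\Sigma_k$-equivariant isomorphisms $\Theta(R^{A^k})\cong\mathcal A(Z^k)$ for all $k\ge1$.*

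*Then $Z$ is good.*

*Proof.* Choose $k$ and $P$ by Lemma 4.1. The Künneth formula gives an equivariant isomorphism
$$\pi_*L_{K(n)}(E_n\otimes R^{A^k})\cong\pi_*E_n\otimes V^{\otimes k}.$$
The dualizable object $P\otimes_{\Sigma_k}R^{A^k}$ is therefore $K(n)$-acyclic, and so is zero by (Q2). Applying $\Theta$ gives
$$P\otimes_{\Sigma_k}\mathcal A(Z^k)=0.\tag{3}$$

Suppose that the ring $S=(1-\epsilon_Z)\mathcal A(Z)$ is nonzero. Let $\epsilon_i\in\pi_0\mathcal A(Z^k)$ be the pullback of $\epsilon_Z$ from the $i$th factor. The idempotents
$$\delta_i=(1-\epsilon_i)\prod_{j\ne i}\epsilon_j$$
are orthogonal and are permuted by $\Sigma_k$. Apply (2) to each of the first $k-1$ factors. It shows that restriction to points of those factors is a $\Sigma_{k-1}$-equivariant equivalence
$$\delta_k\mathcal A(Z^k)\simeq S^{(\Gamma Z)^{k-1}}.$$

Put $J(-)=\pi_0L_{K(t)}(E_t\otimes-)$. By (Q2), $J(S)\ne0$. By (Q1) and the evenness of $\Gamma Z$,
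$$J\bigl(S^{(\Gamma Z)^{k-1}}\bigr)\cong J(S)\otimes V^{\otimes(k-1)}$$
equivariantly. The idempotent $\sum_i\delta_i$ thus cuts out of $J(\mathcal A(Z^k))$ the $\Sigma_k$-summand
$$J(S)\otimes\operatorname{Ind}_{\Sigma_{k-1}}^{\Sigma_k}V^{\otimes(k-1)}.$$
By Lemma 4.1, the functor $P\otimes_{\Sigma_k}-$ does not kill this summand. This contradicts (3). Hence $\epsilon_Z=1$. ∎

## 5. Proof of Theorem A

Put $\mathcal R(A)=L(R^A)$ and $\mathcal X(A)=L(X^A)$. By (Q1), $\mathcal R$ is a commutative algebra in $\mathcal P(\mathcal F)$ and $\mathcal X$ is an $\mathcal R$-module.

### 5.1. The Tate construction as a summand

Finite sets are good for $\mathcal R$. So Lemma 3.3 applies to $BC_p$, and we set
$$\theta=1-\epsilon_{BC_p}\in\pi_0L(R^{BC_p}).$$
This idempotent restricts to zero at the base point and is invariant under automorphisms of $BC_p$. For $r\ge1$, define
$$e=\prod_{\alpha\colon\Lambda\twoheadrightarrow C_p}\alpha^*\theta\ \in\ \pi_0L(R^{B\Lambda_r}).$$
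These idempotents are compatible with inflation and invariant under $\mathcal G_r$.

Every proper subgroup of $\Lambda_r$ lies in some $\ker\alpha$, so $e$ restricts to zero on it. Consequently,
$$eL(U^{h\Lambda_r})=0\quad\text{if }U\in\mathcal C^{B\Lambda_r}\text{ is induced from a proper subgroup.}\tag{4}$$

**Lemma 5.1.** *The map $L(X^{B\Lambda_r})\to\Phi_rX$ is the projection onto $eL(X^{B\Lambda_r})$.*

*Proof.* Let $\rho$ be the sum of the complex characters of $\Lambda_r$ of order $p$. Then
$$X^{\tau\Lambda_r}=\operatorname{colim}_j(S^{j\rho}\otimes X)^{h\Lambda_r}.$$
The cofiber of $S^0\to S^{j\rho}$ has finitely many cells, all with proper isotropy. By (4), the map in the statement is an equivalence on $e$-summands.

It remains to show that $e$ acts as the identity on $\Phi_rX$. Each $\alpha^*$ extends to a ring map $R^{tC_p}\to R^{\tau\Lambda_r}$. So it suffices to show that $\theta$ maps to $1$ in $\pi_0L(R^{tC_p})$.

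The composite
$$L(R_{hC_p})\longrightarrow L(R^{hC_p})\longrightarrow(LR)^{hC_p}$$
is the norm of $LR$ in $\mathcal D$, hence an equivalence. Therefore the fiber $\theta L(R^{hC_p})$ of the second map maps by an equivalence to the cofiber $L(R^{tC_p})$ of the first. The idempotent $\theta$ thus becomes a unit there. ∎

In particular, the action of $\mathcal G_r$ on $L(X^{B\Lambda_r})$ passes to $\Phi_rX$.

### 5.2. Spaces with a Λ-action

Let
$$\mathcal T_r=\operatorname{Fun}(B\Lambda_r,\mathcal F)\simeq\mathcal F_{/B\Lambda_r},\qquad
\mathcal T_\infty=\operatorname{colim}_r\mathcal T_r,$$
where the colimit is taken along inflation. These categories have finite limits, and all their maps are truncated.

In $\mathcal T_r$, the space $\Gamma Z=Z^{h\Lambda_r}$ is $\pi$-finite. In $\mathcal T_\infty$, we have $\Gamma Z=\operatorname{colim}_rZ^{h\Lambda_r}$. If $Z$ comes from $\mathcal T_s$, this is a fiber of $\mathcal L(Z_{h\Lambda_s})\to\mathcal LB\Lambda_s$, so it is $\pi$-finite by (Q4). Sections 3 and 4 therefore apply to all these categories.

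Let $q\colon\mathcal F\to\mathcal T_\infty$ give a space the trivial action. Then $\Gamma q=\mathcal L$. Left Kan extension along $\operatorname{Span}(q)$ is a symmetric monoidal functor $q_!\colon\mathcal P(\mathcal F)\to\mathcal P(\mathcal T_\infty)$.

**Lemma 5.2.** *For $M\in\mathcal P(\mathcal F)$ and $Z\in\mathcal T_s$, there is an equivalence*
$$\operatorname{colim}_{r\ge s}M(Z_{h\Lambda_r})\xrightarrow{\ \sim\ }(q_!M)(Z),$$
*compatible with restriction in $Z$ and with algebra and module structures.*

*Proof.* The map is the unit $M\to q^*q_!M$, followed by restriction along $Z\to q(Z_{h\Lambda_r})$. This description gives the compatibilities.

Both sides preserve colimits in $M$. We may therefore take $M=h_A\otimes Y$ with $A\in\mathcal F$ and $Y\in\mathcal D$. The map is then obtained by tensoring $Y$ with
$$\operatorname{colim}_r(\mathcal F_{/A\times Z_{h\Lambda_r}})^\simeq\longrightarrow((\mathcal T_\infty)_{/qA\times Z})^\simeq.$$
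This is an equivalence: $\mathcal F_{/A\times Z_{h\Lambda_r}}\simeq(\mathcal T_r)_{/A\times Z}$, and slices and maximal subgroupoids commute with filtered colimits. ∎

For $1\le r<\infty$, let $\mathcal A_r$ be the $e$-factor of the restriction of $\mathcal R$ to $\mathcal T_r$. Put $\mathcal A_\infty=e\,q_!\mathcal R$. Thus
$$\mathcal A_r(Z)=eL\bigl((R^Z)^{h\Lambda_r}\bigr),\qquad
\mathcal A_\infty(Z)=\operatorname{colim}_r\mathcal A_r(Z).$$
Also put $\mathcal A_0=\mathcal R$.

**Lemma 5.3.** *For $0\le r\le\infty$, every $0$-truncated object of $\mathcal T_r$ is good for $\mathcal A_r$.*

*Proof.* The functor $\mathcal A_r$ takes finite coproducts to products, and $\Gamma$ preserves finite coproducts. It suffices to treat an orbit $Z$. The point is good. If $Z$ is a nontrivial orbit, then $\Gamma Z=\varnothing$ and $e$ restricts to zero on $Z$. Both sides of the goodness condition then vanish. ∎

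### 5.3. The main step

**Proposition 5.4.** *Every object of $\mathcal T_\infty$ is good for $\mathcal A_\infty$.*

*Proof.* We induct on the truncation level, starting from Lemma 5.3. Let $m\ge1$, and assume that all $(m-1)$-truncated objects are good. Every $m$-truncated object then has good path objects.

*Step 1: coinduced spaces.* Let $A$ be an $m$-truncated space as in Lemma 2.1, and let $G=\Lambda_s$ with $s\ge1$. Give $A^G$ the permutation action. We claim that $A^G$ is good.

We have
$$\Gamma(A^G)\simeq\operatorname{Map}(B(p^s\Lambda),A)\simeq\mathcal LA,$$
because $p^s\Lambda\cong\Lambda$. Lemma 2.1 gives the first hypothesis of Proposition 4.2.

For $U\in\mathcal C$, form the tensor power $U^{\otimes G}$ in $\mathcal C$, with its permutation action. Set
$$\Theta(U)=\operatorname{colim}_{r\ge s}eL\bigl((U^{\otimes G})^{h\Lambda_r}\bigr).$$
The equivariant object $(U\oplus U')^{\otimes G}$ is the sum of $U^{\otimes G}$, $(U')^{\otimes G}$, and objects induced from the stabilizers of nonempty proper subsets of $G$. Those stabilizers are proper subgroups. By (4), $\Theta$ preserves finite sums, and so it is additive on homotopy categories. (This is the usual argument for the Tate power, as in [NS, §III.1].)

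By (Q1), $(R^{A^k})^{\otimes G}\simeq R^{(A^G)^k}$, equivariantly for $G\times\Sigma_k$. Hence $\Theta(R^{A^k})\cong\mathcal A_\infty((A^G)^k)$ equivariantly. Proposition 4.2 proves the claim.

*Step 2: arbitrary actions on $K(H,m)$.* Let $Z$ have underlying space $K(H,m)$, with action defined over $G=\Lambda_s$. The action need not have a homotopy fixed point.

Choose a nonequivariant map $i\colon Z\to A$ that is injective on $\pi_m$, with $A$ as in Step 1. For $m\ge2$, take the identity. For $m=1$, embed $H$ in a symmetric group.

The adjoint equivariant map $Z\to A^G$ is injective on $\pi_m$, since one of its coordinates is $i$. Its fibers are therefore $(m-1)$-truncated, hence good. By Step 1 and Lemma 3.3, $Z$ is good.

*Step 3: the general case.* Let $Z$ be $m$-truncated. The target of $Z\to\tau_{\le m-1}Z$ is good by induction. Its fiber over any point has underlying space $K(H,m)$, and is good by Step 2. Lemma 3.3 shows that $Z$ is good. ∎

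### 5.4. The universal property

Put $N=q_!\mathcal X$. By Lemmas 5.1 and 5.2,
$$(eN)(\mathrm{pt})=\Phi X,\qquad (eN)(qA)=\Phi(X^A).$$
The object $eN$ is an $\mathcal A_\infty$-module, so it is Segal by Proposition 5.4. Lemma 3.1 gives
$$eN\simeq\Gamma^*(\Phi X).\tag{5}$$
The character of Theorem A is the composite
$$X^{(-)}\to\mathcal X\to q^*(eN)\simeq q^*\Gamma^*(\Phi X)=(\Phi X)^{\mathcal L(-)}.$$
The construction in Lemma 5.2 gives the stated formula for its values. Evaluating (5) at $qA$ proves part (1).

Now let $Y\in\mathcal D$. We claim that the mapping spectrum from $(1-e)N$ to $\Gamma^*Y$ vanishes. The source is a finite sum of retracts of objects $(1-\alpha^*\theta)N$, so it suffices to treat these.

Let $O_\alpha=\Lambda/\ker\alpha\in\mathcal T_\infty$, with its action of $C_p$ by automorphisms. Apply (2) to the maps $W_{h\Lambda_r}\to BC_p$ defined by $\alpha$. Pass to the colimit over $r$, which commutes with $(-)^{hC_p}$ in $\mathcal D$. We obtain
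$$(1-\alpha^*\theta)N\simeq N(O_\alpha\times-)^{hC_p}\simeq N(O_\alpha\times-)_{hC_p}.$$
By self-duality of $h_{O_\alpha}$,
$$\operatorname{map}\bigl(N(O_\alpha\times-),\Gamma^*Y\bigr)\simeq
\operatorname{map}\bigl(N,(\Gamma^*Y)(O_\alpha\times-)\bigr).$$
The right side vanishes because $\Gamma O_\alpha=\varnothing$. This proves the claim.

Using adjunction, the claim, (5) and Lemma 3.1, we conclude that
$$\operatorname{Map}(X^{(-)},Y^{\mathcal L(-)})
\simeq\operatorname{Map}(N,\Gamma^*Y)
\simeq\operatorname{Map}(eN,\Gamma^*Y)
\simeq\operatorname{Map}(\Phi X,Y).$$
This is part (2). Since $\mathcal L_!X$ is $T(t)$-local, Yoneda's lemma identifies it with $\Phi X$. ∎

## 6. Proof of Theorem B

**Lemma 6.1.** *Let $1\le r<\infty$, and let $H$ be a finite abelian group killed by $p^r$. Then $BH$, with trivial action, is good for $\mathcal A_r$.*

*Proof.* Its path objects are good by Lemma 5.3. Its space of points is $\operatorname{Hom}(\Lambda_r,H)\times BH$, which is $t$-even of rank $|H|^{c+t}=|H|^n$. Apply Proposition 4.2 with $A=BH$ and $\Theta=\Phi_r$. ∎

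### 6.1. Part (1)

Write $B=B\Lambda_r$ and $C=e\mathcal R(B\times-)$. This is a dualizable commutative $\mathcal R$-algebra with a $\mathcal G_r$-action.

For $A\in\mathcal F$, restriction along graphs of maps $B\to A$ gives a map
$$C(A\times-)\longrightarrow C^{\operatorname{Map}(B,A)},$$
natural in $A$. For $A=B$ it is an equivalence by Lemma 6.1.

Consider the idempotent $e$ on the factor $A=B$. Its value at $\phi\in\operatorname{Map}(B,B)$ is $\phi^*e\in\pi_0C(\mathrm{pt})$. This is $1$ if $\phi$ is an equivalence. Otherwise $\pi_1\phi$ is not surjective, and the value is $0$. Passing to the corresponding summands gives
$$C\otimes_{\mathcal R}C\simeq C^{\mathcal G_r}.\tag{6}$$
By naturality in $A$, the action on the second tensor factor corresponds to translation on $\mathcal G_r$.

Let $\eta\colon\mathcal R\to C^{h\mathcal G_r}$ be the unit. Its target is dualizable by (Q1), since $B\mathcal G_r$ is $\pi$-finite. Taking fixed points in (6) shows that $C\otimes\eta$ is an equivalence. Taking fixed points in the remaining factor shows that $C^{h\mathcal G_r}\otimes\eta$ is an equivalence.

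By Lemma 3.2, $\eta$ is the projection defined by an idempotent $\kappa_r\in\pi_0LR$. Tensoring with $\mathcal X$ and evaluating at the point proves (1). ∎

Note also that
$$(1-\kappa_r)\Phi_rR=0,\tag{7}$$
because the unit $LR\to\Phi_rR$ factors through the fixed points.

### 6.2. Part (2)

The map $\mathbb S_{K(n)}\to E_n$ is descendable, by the Hopkins–Ravenel theorem [Ma, §10]. Thus every $K(n)$-local spectrum lies in the thick subcategory generated by $K(n)$-local $E_n$-modules. The condition $(1-\kappa_r)LX=0$ defines a thick subcategory. It therefore suffices to show that $\kappa_r$ maps to $1$ in $\pi_0LE_n$.

This ring is $\pi_0E_n[1/p]$ if $t=0$, and otherwise is
$$\pi_0E_n[u_t^{-1}]^\wedge_{(p,u_1,\dots,u_{t-1})}.$$
It has no nontrivial idempotents. By [B+, Theorem 3.5], $E_n^{\tau\Lambda_r}$ has height exactly $n-c=t$, so $\Phi_rE_n\ne0$. By (7), the image of $\kappa_r$ is nonzero. Hence it is $1$. ∎

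**Remark.** The translations are needed when $t>0$. Since $E_n^{B\Lambda_r}$ is finite free over $E_n$, equation (6) gives
$$\Phi_rE_n\otimes_{LE_n}(\Phi_rE_n)^{h\mathrm{GL}_c(\mathbb Z/p^r)}\simeq(\Phi_rE_n)^{B\Lambda_r}.$$
The right side is free of rank $p^{rct}>1$. So the $\mathrm{GL}_c(\mathbb Z/p^r)$-fixed points are larger than $LE_n$.

### 6.3. Part (3)

Let $c=1$. The telescope conjecture holds at height one, by Mahowald and Miller, so for $n=1$ the assertion follows from (2). Assume $n\ge2$.

Set $\kappa_0=1$ and $\Phi_0=L$. Suppose that the assertion fails, and choose $r\ge0$ with $\kappa_r=1$ and $\kappa_{r+1}\ne1$. Put
$$\mathcal A=(1-\kappa_{r+1})\mathcal A_r,\qquad S=\mathcal A(\mathrm{pt}).$$
The ring $S$ is nonzero, since $S^{h\mathcal G_r}=(1-\kappa_{r+1})LR$.

*Step 1: every $1$-truncated $Z\in\mathcal T_r$ is good for $\mathcal A$.*

All path objects involved are good by Lemma 5.3. By additivity, we may assume that $Z$ corresponds to a map $BG\to B\Lambda_r$ with $G$ finite.

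First let $G\to\Lambda_r$ be a central extension by $C_p$. There are three cases.

* If $r=0$, then $(1-\epsilon_Z)\mathcal A(Z)=(1-\kappa_1)\Phi_1R=0$ by (7). So $Z$ is good.
* If $r\ge1$ and the extension splits, apply Lemma 6.1.
* If $r\ge1$ and it does not split, then $G\cong\Lambda_{r+1}$ over $\Lambda_r$. Here $\Gamma Z=\varnothing$, and $\mathcal A(Z)=(1-\kappa_{r+1})\Phi_{r+1}R=0$. Each $\mathcal A(Z\times W)$ is an algebra over $\mathcal A(Z)$, so $Z$ is good.

Next let $G$ be any $p$-group, and induct on its order. If $G\to\Lambda_r$ is injective, use Lemma 5.3. Otherwise its kernel contains a central subgroup $C_p$. The fibers of $BG\to B(G/C_p)$ over points in $\mathcal T_r$ are the central extensions just treated. So $Z$ is good by Lemma 3.3.

For general $G$, let $G'$ be a Sylow $p$-subgroup, and let $g\colon Z'\to Z$ be the corresponding map. The object $Z'$ and the fibers of $g$ are good, so $g^*\epsilon_Z=1$. The transfer shows that $R^{BG}\to R^{BG'}$ is a split injection of $R^{BG}$-modules. Thus $\pi_0\mathcal A(Z)\to\pi_0\mathcal A(Z')$ is injective, and $\epsilon_Z=1$.

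*Step 2: a congruence.*

Apply Lemma 3.1 to the category of $1$-truncated objects of $\mathcal T_r$. On its span category we obtain $\mathcal A\simeq\Gamma^*S$.

Recall that the cardinality $|A|_R\in\pi_0R$ is defined by the span $\mathrm{pt}\leftarrow A\to\mathrm{pt}$. It follows that, for every finite group $H$, the map $R\to S$ sends
$$|BH|_R\longmapsto|\operatorname{Map}(B\Lambda_r,BH)|_S.$$
For $h\ge1$, the cardinality $|A|_{E_h}$ lies in $\mathbb Z_{(p)}$ and equals the rational homotopy cardinality of $\operatorname{Map}(B\mathbb Z_p^h,A)$ [BM, §1.2]. Put
$$\Pi=\mathbb Z_p^n,\qquad \Pi'=\mathbb Z/p^r\times\mathbb Z_p^{n-1}.$$
Then $|BH|_R$ maps to $x=|\operatorname{Hom}(\Pi,H)|/|H|$ in $\pi_0E_n$. It maps to $x'=|\operatorname{Hom}(\Pi',H)|/|H|$ in the nonzero ring $\pi_0L_{K(t)}(E_t\otimes S)$. Both numbers lie in $\mathbb Z_{(p)}$.

In particular, $|BH|_R-x'$ is not a unit of $\pi_0R$. The map $\pi_0R\to\pi_0E_n$ detects units: apply (Q2) to the cofiber of multiplication by an element. Therefore
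$$\frac{|\operatorname{Hom}(\Pi,H)|}{|H|}\equiv\frac{|\operatorname{Hom}(\Pi',H)|}{|H|}\pmod p
\qquad\text{for every finite }H.\tag{8}$$

*Step 3: the congruence fails for a symmetric group.*

Let $a_j(\Pi)$ be the number of open subgroups of index $p^j$. Decomposing finite $\Pi$-sets into orbits gives
$$F_\Pi(z):=\sum_{k\ge0}\frac{|\operatorname{Hom}(\Pi,\Sigma_k)|}{k!}z^k
=\exp\Bigl(\sum_{j\ge0}a_j(\Pi)\frac{z^{p^j}}{p^j}\Bigr),$$
and likewise for $\Pi'$. By (8), $F_\Pi/F_{\Pi'}$ lies in $1+pz\mathbb Z_{(p)}[[z]]$. Its logarithm has coefficients in $p\mathbb Z_{(p)}$, so
$$a_j(\Pi)\equiv a_j(\Pi')\pmod{p^{j+1}}\qquad\text{for all }j.\tag{9}$$

An open subgroup of $\Pi$ or $\Pi'$ is specified by three data: its intersection with the first factor, say of index $p^i$; its image $U\subset\mathbb Z_p^{n-1}$; and a homomorphism $U\to\mathbb Z/p^i$. Thus
$$a_j(\Pi)=\sum_{i=0}^jp^{i(n-1)}a_{j-i}(\mathbb Z_p^{n-1}),$$
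and $a_j(\Pi')$ is the same sum restricted to $i\le r$.

Starting from $a_j(\mathbb Z_p)=1$, this recursion gives $a_j(\mathbb Z_p^h)\equiv1\pmod p$ for all $h\ge1$. Hence, for $j>r$, the difference $a_j(\Pi)-a_j(\Pi')$ has $p$-adic valuation exactly $(r+1)(n-1)$. This contradicts (9) for large $j$. ∎
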